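\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title[A power saving in the Szab\'o--Tardos problem]{A power saving in the two-dimensional Erd\H{o}s--Szekeres problem of Szab\'o and Tardos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05D10, 06A07; Secondary: 52C10}
\keywords{Erd\H{o}s--Szekeres theorem, antichains, removal lemma, Lipschitz graphs}

\begin{document}

\begin{abstract}
We prove that every sequence of $n$ vectors in the plane has a subsequence of length at least $n^{1/2+c}$ whose forward differences all avoid one of the four open quadrants. Here $c>0$ is an absolute constant. This is the first polynomial improvement on the trivial bound $\sqrt n$ in this problem of Szab\'o and Tardos (2001), and it answers a recent question. The proof turns a Szemer\'edi-type saving at one scale into a power saving, following an idea of Fraser, Shmerkin and Yavicoli. We also obtain a bound for covering finite subsets of $\R^3$ by Lipschitz graphs.
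\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Szekeres \cite{ES} proved that every sequence of $n$ distinct real numbers has a monotone subsequence of length at least $\sqrt n$, and this is sharp. A monotone subsequence is one that avoids one of the two possible directions of movement. Szab\'o and Tardos \cite{ST} extended the problem to vectors in this sense. Let $a_1,\dots,a_n\in\R^d$ be a sequence with no repeated value in any coordinate. A subsequence \emph{avoids} an open orthant $O$ if $a_j-a_i\notin O$ for all of its indices $i<j$. Let $m(n,d)$ be the largest $m$ such that every such sequence has a subsequence of length $m$ that avoids some orthant. Then $m(n,1)=\lceil\sqrt n\,\rceil$, and $m(n,d)$ is non-decreasing in $d$. The following is known in the first open case, $d=2$.
\begin{itemize}
\item $m(n,2)\ge\sqrt n$, by looking at one coordinate only.
\item $m(n,2)=O(n^{5/8})$, by a construction of Szab\'o and Tardos \cite{ST}.
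\item A recent preprint \cite{Pre} improves the lower bound by an unbounded but subpolynomial factor. The improvement is enough to recover Loh's bound $\Omega(\sqrt n\exp(c\log^*n))$ for a related problem on colour-avoiding paths \cite{Loh}.
\end{itemize}
The preprint \cite{Pre} ends with the problem of proving $m(n,2)=\Omega(n^{1/2+c})$ for some absolute $c>0$. We solve that problem.

It is convenient to regard the index as a third coordinate. Put
\[
v_0=(1,1,1),\quad v_1=(1,-1,-1),\quad v_2=(-1,1,-1),\quad v_3=(-1,-1,1).
\]
For $p,q\in\R^3$, write $p\prec_i q$ if the sign vector of $q-p$ is $v_i$. Each $\prec_i$ is a partial order. Two points with no common coordinate are comparable in exactly one of the four orders. For a finite set $T\subset\R^3$, let $w_i(T)$ be the largest size of a $\prec_i$-antichain in $T$. A chain in one order is an antichain in each of the others. Dilworth's theorem \cite{Dil} therefore gives $w_iw_j\ge|T|$ for $i\ne j$, and so $w_0w_1w_2w_3\ge|T|^2$.

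\begin{theorem}\label{thm:main}
There is an absolute constant $c\in(0,1/2)$ such that the following hold for all $n$.
\begin{enumerate}
\item[\rm(a)] Every set $T\subset\R^3$ of $n$ points satisfies
\[
w_0(T)\,w_1(T)\,w_2(T)\,w_3(T)\ge n^{2+4c}.
\]
\item[\rm(b)] $m(n,2)\ge n^{1/2+c}$.
\item[\rm(c)] Every set of $n$ points in $\R^3$ can be covered by $O(n^{1/2-c})$ graphs of $\sqrt2$-Lipschitz functions, each defined on one of the four planes $v_i^\perp$.
\end{enumerate}
\end{theorem}

Some comments on the theorem and its proof are in order.
\begin{enumerate}
\item The plan comes from the work of Fraser, Shmerkin and Yavicoli \cite{FSY} on sets that avoid approximate arithmetic progressions. That property passes to every magnified piece of a set. Szemer\'edi's theorem can therefore be applied at every scale, and its constant savings compound to a drop in dimension. Such sets also form a gallery in the sense of Furstenberg \cite{Fur}, so there is an extremal one. In this paper the graph removal lemma takes the place of Szemer\'edi's theorem. A maximiser of an explicit ratio takes the place of the extremal member of the gallery.

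\item The closest earlier power saving is due to Gowers and Long \cite{GL}, for Loh's problem. They bound the size of a configuration by a power of the product of its side lengths, and they induct on sub-boxes with the removal lemma as the base case. Our ratio is modelled on theirs. Their argument depends on an acyclicity property special to Loh's problem. By work of Tidor, Wang and Yang \cite{TWY}, lower bounds for $m(n,2)$ yield lower bounds in Loh's problem; see \cite{Pre}. The use of the removal lemma in this circle of problems goes back to \cite{Loh}. We claim no novelty for the single-scale statement $m(n,2)/\sqrt n\to\infty$, for which see \cite{Pre}.

\item Two difficulties have no counterpart in \cite{FSY}. First, there is no given grid. We have to construct cells that do not cut the chains into too many pieces (Section \ref{sec:cells}). Second, the chains of two different orders can be almost parallel over arbitrarily many scales, and then a coarse picture shows no obstruction at all. We deal with this through a second ratio, which rewards parallelism (Section \ref{sec:parallel}).

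\item The constant $c$ is effective but extremely small, since it depends on the bounds in the removal lemma. Part (c) improves the bound $O(\sqrt n)$ that follows from Dilworth's theorem. See \cite{ACP} for the role of such coverings in geometric measure theory.
\end{enumerate}

\section{Systems of curves and extremal systems}\label{sec:systems}

Denote the coordinates of $\R^3$ by $x,y,z$. For $i\ne j$ the vectors $v_i$ and $v_j$ agree in exactly one coordinate, which we call the \emph{axis} of $\{i,j\}$. The axis is $x$ for $\{0,1\}$ and $\{2,3\}$, it is $y$ for $\{0,2\}$ and $\{1,3\}$, and it is $z$ for $\{0,3\}$ and $\{1,2\}$. The symmetries of the cube realise every permutation of the four lines $\R v_i$, and they respect axes.

\begin{definition}
A \emph{system} is a non-empty finite set $T\subset\R^3$, no two points of which share a coordinate, together with a partition of $T$ into $\prec_i$-chains for each $i\in\{0,1,2,3\}$. The chains of the $i$th partition are the \emph{$i$-curves}. They form \emph{family $i$}, and $N_i(T)$ is their number. A non-empty subset $S\subset T$ is again a system, whose curves are the non-empty traces $\gamma\cap S$.
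\end{definition}

For a coordinate $\xi$, the \emph{$\xi$-span} of a finite set is the smallest closed interval containing the $\xi$-coordinates of its points. Its \emph{box} is the product of its three spans. Two sets are \emph{separated in $\xi$} if their $\xi$-spans are disjoint. They are \emph{separated} if this holds for some $\xi$.

\begin{lemma}\label{lem:cross}
Let $S,S'\subset T$ be separated in $\xi$. Let $\gamma$ be an $i$-curve and $\gamma'$ a $j$-curve, with $i\neq j$, each meeting both $S$ and $S'$.
\begin{enumerate}
\item[\rm(i)] Every point of the box of $\gamma\cap S$ is $\prec_i$-comparable with every point of the box of $\gamma\cap S'$.
\item[\rm(ii)] Let $\zeta\ne\xi$ be a coordinate such that the axis of $\{i,j\}$ is $\xi$ or $\zeta$. If the $\zeta$-spans of $\gamma\cap S$ and $\gamma'\cap S$ intersect, then those of $\gamma\cap S'$ and $\gamma'\cap S'$ do not.
\item[\rm(iii)] If the boxes of $\gamma\cap S$ and $\gamma'\cap S$ intersect, then those of $\gamma\cap S'$ and $\gamma'\cap S'$ do not.
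\end{enumerate}
\end{lemma}

\begin{proof}
Every coordinate is strictly monotone along $\gamma$. Hence all of $\gamma\cap S$ precedes all of $\gamma\cap S'$ in the order $\prec_i$, or conversely. This gives (i).

In (ii), the coordinate $\zeta$ is an increasing function of $\xi$ along one of the two curves and a decreasing function along the other. A common point $t$ of the first two spans and a common point $t'$ of the last two would therefore satisfy both $t<t'$ and $t>t'$. Part (iii) follows, because a coordinate $\zeta$ as in (ii) always exists.
\end{proof}

Let $E(T)$ be the number of pairs consisting of a $0$-curve and a $3$-curve whose $z$-spans intersect. Put
\[
K(T)=\frac{N_0(T)N_3(T)}{E(T)},\qquad\text{so that}\qquad 1\le K(T)\le|T|^2.
\]
Informally, $K(T)$ is large when families $0$ and $3$ are both almost horizontal.

Fix a positive integer $n$ and $\e\in(0,1/6]$. From now on all systems have at most $n$ points. Define
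\[
\rho(T)=\frac{|T|^{4+\e}}{(N_0N_1N_2N_3)^2},\qquad
\rho'(T)=\rho(T)K(T)=\frac{|T|^{4+\e}}{E\,N_0N_3N_1^2N_2^2}.
\]
These ratios take finitely many values. Let $F$ and $F'$ be their respective maxima. Our goal is to show that, for a suitable $\e$, the number $F$ is bounded independently of $n$. No constant below depends on $n$ or $\e$.

For a subset $S$ of the system $T$ under discussion, write
\[
\mu(S)=\frac{|S|}{|T|},\qquad \alpha_i(S)=\frac{N_i(S)}{N_i(T)},\qquad e(S)=\frac{E(S)}{E(T)}.
\]
These quantities are monotone in $S$, are at most $1$, and are taken to be $0$ for $S=\varnothing$. Comparing $S$ with $T$ shows that no piece of an almost extremal system is heavy:
\begin{align}
\rho(T)\ge F/\Lambda\quad&\Longrightarrow\quad \mu(S)^{4+\e}\le\Lambda\,(\alpha_0\alpha_1\alpha_2\alpha_3)^2,\label{eq:frost}\\
\rho'(T)\ge F'/\Lambda\quad&\Longrightarrow\quad \mu(S)^{4+\e}\le\Lambda\, e\,\alpha_0\alpha_3\alpha_1^2\alpha_2^2,\label{eq:frost2}
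\end{align}
where the right-hand sides are evaluated at $S$. We also have, for subsets $S_k$ of a set $S\subset T$,
\begin{align}
\textstyle\sum_k e(S_k)&\le e(S) &&\text{if any two of the $S_k$ are separated in $x$ or in $y$,}\label{eq:e1}\\
\textstyle\sum_k e(S_k)&\le 2 &&\text{if each $0$-curve meets at most two of the $S_k$.}\label{eq:e2}
\end{align}
The first follows from Lemma \ref{lem:cross}(ii) with $\zeta=z$, and the second from the definition of $E$.

We use Markov's inequality in the following form. Suppose that the sets $S_k\subset T$ are disjoint, that $\phi_k\ge0$, and that $\sum_k\phi_k\le B$. Then the sets $S_k$ with $\phi_k>L\mu(S_k)$ have total measure at most $B/L$. Usually we take $L$ to be $\lambda:=1000$.

Let $R\le|T|$ be a positive integer. The \emph{$\xi$-slabs at resolution $R$} are obtained by splitting $T$ into $R$ sets that are consecutive in the $\xi$-order and whose sizes differ by at most one. Each has measure between $1/(2R)$ and $2/R$. Family $i$ is \emph{$\xi$-short at $p$} if the $\xi$-slab containing $p$ is the first or the last one met by the $i$-curve through $p$. We shall repeatedly use two immediate facts.
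\begin{itemize}
\item The points of a given $i$-curve at which family $i$ is $\xi$-short lie in at most two $\xi$-slabs.
\item If family $i$ is not $\xi$-short at $p$, then the $\xi$-span of the $i$-curve through $p$ contains the $\xi$-span of the slab of $p$.
\end{itemize}

\begin{definition}
Let $J\subset\{0,1,2,3\}$. A \emph{$J$-core of density $\delta$} in $T$ consists of a set $U_i$ of at least $\delta N_i(T)$ $i$-curves for each $i\in J$, such that any two curves from different sets $U_i$ have intersecting boxes.
\end{definition}

\begin{lemma}\label{lem:core}
Suppose that $\rho(T)\ge F/\Lambda$ or $\rho'(T)\ge F'/\Lambda$. Suppose also that, at resolution $R$, at least a quarter of the points $p\in T$ have the following property: for each coordinate $\xi$, at most one family in $J$ is $\xi$-short at $p$. Then $T$ has a $J$-core of density $\delta=\delta(\Lambda,R)>0$.
\end{lemma}

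\begin{proof}
Classify these points by their three slabs and by which families are short in which coordinates. Some class $S$ has $\mu(S)\ge2^{-14}R^{-3}$. Let $U_i$ be the set of $i$-curves that meet $S$. By \eqref{eq:frost} or \eqref{eq:frost2}, we have $\alpha_i(S)\ge\mu(S)^5/\Lambda$.

Take curves in $U_i$ and $U_j$, for distinct $i,j\in J$, and a coordinate $\xi$. One of the two curves spans the $\xi$-slab containing $S$, and the other has a point in that slab. So their $\xi$-spans intersect.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The obstruction at one scale}

We use the graph removal lemma \cite{RS,EFR,Fox}. It states that for every $r\ge3$ and $\eta>0$ there is $\beta>0$ such that every graph on $v$ vertices with fewer than $\beta v^r$ copies of $K_r$ can be made $K_r$-free by deleting fewer than $\eta v^2$ edges.

\begin{lemma}\label{lem:removal}
For $r\in\{3,4\}$ and $\eta>0$ there is $\beta>0$ with the following property. Let $V_1,\dots,V_r$ be disjoint finite sets. Let $H_Q$ be edge-disjoint complete $r$-partite graphs with non-empty parts $U_i^Q\subset V_i$, and put $u_i^Q=|U_i^Q|/|V_i|$. If
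\[
\sum_Q\min_{i\ne j}u_i^Qu_j^Q\ge\eta,
\]
then $\bigcup_QH_Q$ contains at least $\beta\prod_i|V_i|$ copies of $K_r$.
\end{lemma}

\begin{proof}
Replacing each vertex of $V_i$ by $\prod_{j\neq i}|V_j|$ copies changes none of the densities. So we may assume that all the $V_i$ have the same size $v$. An edge between $U_i^Q$ and $U_j^Q$ lies in a proportion $1/(|U_i^Q||U_j^Q|)$ of the copies of $K_r$ in $H_Q$. To destroy all of these copies one must therefore delete at least $\min_{i\ne j}|U_i^Q||U_j^Q|$ edges of $H_Q$. In total at least $\eta v^2$ edges must be deleted, and the removal lemma applies.
\end{proof}

Now let $\mathcal Q$ be a collection of pairwise separated subsets of a system $T$, each equipped with a $J$-core. Identify a curve of $Q\in\mathcal Q$ with the curve of $T$ that contains it. Let $H_Q$ be the complete multipartite graph whose parts are the sets in the core of $Q$. By Lemma \ref{lem:cross}(iii), the graphs $H_Q$ are edge-disjoint. In particular, if two curves of different families are vertices of $H_Q$, then the edge between them lies in $H_Q$ and in no other of these graphs.

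A \emph{witness} for an edge $\gamma\gamma'$ of $H_Q$ is a common point of the boxes of $\gamma\cap Q$ and $\gamma'\cap Q$. If two edges at an $i$-curve belong to different graphs $H_Q$, then their witnesses are $\prec_i$-comparable, by Lemma \ref{lem:cross}(i).

\begin{lemma}\label{lem:forbidden}
Let $H=\bigcup_{Q\in\mathcal Q}H_Q$.
\begin{enumerate}
\item[\rm(i)] Let $J=\{h,1,2\}$ with $h\in\{0,3\}$. Let $\gamma_h\gamma_1\gamma_2$ be a triangle in $H$ whose edges $\gamma_h\gamma_1$, $\gamma_h\gamma_2$, $\gamma_1\gamma_2$ lie in $H_{Q_1}$, $H_{Q_2}$, $H_Q$ respectively. Then $Q_1\cup Q_2$ is not separated from $Q$ in $z$.
\item[\rm(ii)] If $J=\{0,1,2,3\}$, then every copy of $K_4$ in $H$ is contained in a single $H_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that they are separated in $z$. Then $Q_1\ne Q_2$, since otherwise $\gamma_1\gamma_2$ would be an edge of $H_{Q_1}$. Let $p_1,p_2,p$ be witnesses for the three edges. The points $p_1$ and $p_2$ are both above $p$ or both below $p$, and $v_1,v_2$ have the same $z$-coordinate. So there is a sign $s$ such that $p_1-p$ has sign vector $sv_1$ and $p_2-p$ has sign vector $sv_2$. It follows that the $x$- and $y$-coordinates of $p_1-p_2$ have opposite signs. This is impossible, because $p_1$ and $p_2$ are $\prec_h$-comparable.

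(ii) Let $\gamma_0,\gamma_1,\gamma_2,\gamma_3$ form a copy of $K_4$ that is not contained in a single $H_Q$. Let the edge $\gamma_i\gamma_j$ lie in $H_{Q_{ij}}$ and have witness $p_{ij}=p_{ji}$.

Suppose first that two of the six sets $Q_{ij}$ coincide. Then exactly three of the curves are vertices of a common $H_Q$, and by symmetry we may take them to be $\gamma_1,\gamma_2,\gamma_3$. The sets $Q,Q_{01},Q_{02},Q_{03}$ are then distinct. Pairwise intersecting axis-parallel boxes have a common point, so the three edges in $H_Q$ have a common witness $p$. For $j=1,2,3$ the sign vector of $p_{0j}-p$ is $\pm v_j$. The points $p_{01},p_{02},p_{03}$ form a $\prec_0$-chain, so these three sign vectors form a chain in $\{-1,1\}^3$. They are distinct and non-constant. But a chain in $\{-1,1\}^3$ contains at most two non-constant vectors, a contradiction.

Now suppose that the six sets are distinct. For distinct $i,j,k$, the vectors
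\[
p_{ik}-p_{ij},\qquad p_{jk}-p_{ik},\qquad p_{ij}-p_{jk}
\]
sum to zero and have sign vectors $s_iv_i$, $s_kv_k$, $s_jv_j$ for some signs $s_i,s_k,s_j$. If exactly two of these signs were equal, then all three vectors would have the same sign on the axis of the corresponding pair, which is impossible. So all three signs are equal. That is,
\begin{equation}\label{eq:cyclic}
p_{ij}\prec_i p_{ik}\quad\Longrightarrow\quad p_{ik}\prec_k p_{jk}\ \text{ and }\ p_{jk}\prec_j p_{ij}.
\end{equation}
After permuting the coordinates, we may assume that $p_{01}\prec_0p_{02}\prec_0p_{03}$. Apply \eqref{eq:cyclic} with $(i,j,k)=(0,1,2)$, $(0,2,3)$ and $(0,1,3)$ to get
\[
p_{02}\prec_2p_{12},\qquad p_{23}\prec_2p_{02},\qquad p_{13}\prec_1p_{01}.
\]
The first two give $p_{23}\prec_2p_{12}$. Then \eqref{eq:cyclic} with $(i,j,k)=(2,3,1)$ gives $p_{13}\prec_3p_{23}$. Hence
\[
p_{13}\prec_1p_{01}\prec_0p_{02}\qquad\text{and}\qquad p_{13}\prec_3p_{23}\prec_2p_{02}.
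\]
The first path increases the $x$-coordinate and the second decreases it, a contradiction.
\end{proof}

\subsection{Cutting slabs into cells}\label{sec:cells}

Let $S$ be a system. A \emph{cell} of $S$ is a non-empty set $Q$ of points that are consecutive in the $x$-order of $S$. A curve of $S$ that meets $Q$ \emph{ends in} $Q$ if its leftmost or rightmost point lies in $Q$. It \emph{spans} $Q$ if its $x$-span contains that of $Q$. Family $i$ is \emph{ending} in $Q$ if at least half of the $i$-curves that meet $Q$ end in $Q$. It is \emph{spanning} in $Q$ if at least half of them span $Q$.

\begin{lemma}\label{lem:cells}
Let $S_1,\dots,S_M\subset T$ be pairwise separated in $z$, and let $J\subset\{0,1,2,3\}$ with $|J|\ge2$. Each system $S_k$ can be partitioned into cells so that the following hold.
\begin{enumerate}
\item[\rm(i)] In each cell, at least two families in $J$ are ending, and all but at most one of the families in $J$ are spanning.
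\item[\rm(ii)] $\sum N_i(Q)\le4N_i(S_k)$, where the sum is over the cells of $S_k$ in which family $i$ is ending.
\item[\rm(iii)] If the axis of $\{i,j\}$ is $x$ or $z$, then $\sum\alpha_i(Q)\alpha_j(Q)\le8$. Here the sum is over the cells of all the $S_k$ in which family $i$ is spanning and family $j$ is ending.
\end{enumerate}
\end{lemma}

\begin{proof}
Start a cell at the leftmost unused point of $S_k$. Add points one at a time, from left to right, and stop as soon as two families in $J$ are ending. This happens at the last point of $S_k$ at the latest, since then every curve that meets the cell ends in it. Repeat until $S_k$ is exhausted.

If a resulting cell $Q$ is a single point, then all families are spanning in it. Otherwise let $Q^-$ be $Q$ without its last point. All but at most one of the families in $J$ are not ending in $Q^-$. Let $i$ be such a family. At least $(N_i(Q^-)+1)/2$ of its curves meet $Q^-$ and have points on both sides of $Q^-$, and these curves span $Q$. Since $N_i(Q)\le N_i(Q^-)+1$, family $i$ is spanning in $Q$. This proves (i).

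Part (ii) holds because each curve of $S_k$ ends in at most two cells.

For (iii), let $Q\subset S_k$ be one of the cells in the sum. There are at least $N_i(Q)N_j(Q)/4$ pairs $(\gamma,\gamma')$, consisting of an $i$-curve and a $j$-curve of $T$, such that $\gamma\cap S_k$ spans $Q$ and $\gamma'\cap S_k$ ends in $Q$. For such a pair, the $x$-spans of $\gamma\cap S_k$ and $\gamma'\cap S_k$ intersect. By Lemma \ref{lem:cross}(ii), a given pair has this last property for at most one $k$. It is therefore counted for at most two cells.
\end{proof}

\subsection{Almost parallel families}\label{sec:parallel}

We now show that rewarding parallelism changes the maximum only by a constant factor.

\begin{prop}\label{prop:parallel}
There are absolute constants $\e_0\in(0,1/6]$ and $K_0\ge1$ such that $F'\le K_0F$ for all $n$ and all $\e\le\e_0$.
\end{prop}

The next three lemmas describe systems that are almost extremal for $\rho'$.

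\begin{lemma}\label{lem:horizontal}
Suppose that $\rho'(T)\ge F'/\Lambda$. At resolution $R$, the set of points at which family $0$ or family $3$ is not $z$-short has measure at most $2R(\Lambda/K(T))^{1/5}$.
\end{lemma}

\begin{proof}
Fix a $z$-slab, and let $S$ be the set of its points at which family $0$ is not $z$-short. Every $0$-curve and every $3$-curve that meet $S$ have intersecting $z$-spans. So $N_0(S)N_3(S)\le E(T)$, that is, $\alpha_0(S)\alpha_3(S)\le1/K(T)$. By \eqref{eq:frost2}, we get $\mu(S)^5\le\Lambda/K(T)$. The same holds for family $3$. Now sum over the slabs.
\end{proof}

\begin{lemma}\label{lem:five}
Suppose that $\rho'(T)\ge F'/\Lambda$, and let $J$ be one of $\{1,2\}$, $\{0,1,3\}$ and $\{0,2,3\}$. Let the sets $S_k\subset T$ satisfy
\[
\mu(S_k)\le\tau,\qquad\sum_ke(S_k)\le4,\qquad\sum_k\alpha_i(S_k)\le4\quad(i\in J).
\]
Then $\sum_k\mu(S_k)\le4\Lambda^{1/5}\tau^{1/6}$.
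\end{lemma}

\begin{proof}
In \eqref{eq:frost2} for $S_k$, discard the factors $\alpha_i$ with $i\notin J$. Apart from $\Lambda$, five factors remain, counted with multiplicity. Let $\phi_k$ be their arithmetic mean, so that $\sum_k\phi_k\le4$. Since $(4+\e)/5\le5/6$, the inequality of arithmetic and geometric means gives $\mu(S_k)^{5/6}\le\Lambda^{1/5}\phi_k$. Hence $\mu(S_k)\le\tau^{1/6}\Lambda^{1/5}\phi_k$.
\end{proof}

\begin{lemma}\label{lem:core3}
For every $\Lambda\ge1$ there are $K_1$ and $\delta>0$ with the following property. If $\rho'(T)\ge F'/\Lambda$ and $K(T)\ge K_1$, then $T$ has an $\{h,1,2\}$-core of density $\delta$ for some $h\in\{0,3\}$.
\end{lemma}

\begin{proof}
Choose $R$ large in terms of $\Lambda$, and then $K_1\ge R^2$ large in terms of $\Lambda$ and $R$. In particular $|T|\ge R$. We work at resolution $R$ and discard the points of the following four kinds.
\begin{enumerate}
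\item[(A)] Family $0$ or family $3$ is not $z$-short.
\item[(B)] Families $1$ and $2$ are both $x$-short, or both $y$-short.
\item[(C)] For some coordinate $\xi$ and some $j\in\{1,2\}$, families $0$, $3$ and $j$ are all $\xi$-short.
\item[(D)] Families $0$ and $3$ are $z$-short. Moreover, for some $j\in\{1,2\}$ and some ordering $(\xi,\zeta)$ of $x,y$, families $0$ and $j$ are $\xi$-short and family $3$ is $\zeta$-short.
\end{enumerate}

By Lemma \ref{lem:horizontal}, the points of kind (A) have measure at most $1/10$.

For each of the eight possibilities in (B) and (C), split the points concerned according to their slab in the relevant coordinate. Lemma \ref{lem:five} applies with $\tau=2/R$. Its hypothesis on $e$ holds by \eqref{eq:e1} if that coordinate is $x$ or $y$, and by \eqref{eq:e2} if it is $z$. So these points have total measure at most $1/10$.

Let $S$ be the set of points of kind (D) for one of the four choices of $j$ and $(\xi,\zeta)$. By symmetry we may take $j=1$, $\xi=x$ and $\zeta=y$. For an $x$-slab $X$, a $y$-slab $Y$ and a $z$-slab $Z$, put $G=S\cap X\cap Y\cap Z$. The shortness assumptions give
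\[
\sum_{X,Z}\alpha_0(S\cap X\cap Z)\le4,\qquad
\sum_{Y,Z}\alpha_3(S\cap Y\cap Z)\le4,\qquad
\sum_X\alpha_1(S\cap X)\le2.
\]
A chain meets at most $3R$ of the sets $G$. Using this together with \eqref{eq:e1} and \eqref{eq:e2}, we also have
\[
\sum_{X,Y,Z}\alpha_2(G)\le3R,\qquad\sum_{X,Y,Z}e(G)\le2,\qquad
\sum_{X,Y,Z}\frac{\mu(X\cap Z)\mu(Y\cap Z)}{\mu(Z)}=1.
\]
Finally, there are $R^3$ sets $G$. Apply Markov's inequality seven times. Outside a set of measure $17/\lambda$, every point of $S$ lies in a set $G$ that satisfies
\begin{gather*}
\alpha_0(G)\le\lambda\mu(X\cap Z),\qquad\alpha_3(G)\le\lambda\mu(Y\cap Z),\qquad\alpha_1(G)\le2\lambda/R,\\
\alpha_2(G)\le\lambda R\mu(G),\qquad e(G)\le\lambda\mu(G),\\
\mu(X\cap Z)\mu(Y\cap Z)\le2\lambda\mu(G)/R,\qquad\mu(G)\ge1/(\lambda R^3).
\end{gather*}
Substituting the first six bounds into \eqref{eq:frost2} gives $\mu(G)^{\e}\le8\Lambda\lambda^8/R$. The last bound gives $\mu(G)^\e\ge\lambda^{-1/6}R^{-1/2}$. These are incompatible for large $R$, so $\mu(S)\le17/\lambda$. The points of kind (D) therefore have measure at most $68/\lambda<1/10$.

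More than half of the points remain. Let $p$ be one of them. We claim that, for some $h\in\{0,3\}$, at most one of the families $h,1,2$ is short at $p$ in each coordinate. By (A) and (C), the $z$-short families at $p$ are exactly $0$ and $3$. Suppose that $h=0$ fails. By (B), families $0$ and $j$ are both $\xi$-short for some $j\in\{1,2\}$ and $\xi\in\{x,y\}$. By (C) and (D), family $3$ is then neither $x$-short nor $y$-short, so $h=3$ works. This proves the claim.

One value of $h$ works for a quarter of all the points, and Lemma \ref{lem:core} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parallel}]
Implied constants in this proof are absolute. Let $M$ be a large integer, to be fixed at the end, and let $\e\le\e_0:=\min\{1/6,1/\log_2M\}$. Thus $M^\e\le2$. Let $T$ be a system with $\rho'(T)=F'$. Since $F'=\rho(T)K(T)\le FK(T)$, it is enough to bound $K(T)$. Suppose for a contradiction that $K(T)$ is sufficiently large in terms of $M$. In particular $|T|\ge M$.

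Take the $z$-slabs at resolution $M$. Let $S_k$ be the set of points of the $k$th slab at which families $0$ and $3$ are both $z$-short. By Lemma \ref{lem:horizontal}, these sets have total measure at least $1/2$. Cut them into cells by Lemma \ref{lem:cells} with $J=\{1,2\}$. In every cell, families $1$ and $2$ are both ending and at least one of them is spanning. Using also \eqref{eq:e1} and \eqref{eq:e2}, we obtain
\begin{gather*}
\sum_k\alpha_h(S_k)\le2\quad(h=0,3),\qquad\sum_Qe(Q)\le2,\\
\sum_Q\alpha_j(Q)\le4M\quad(j=1,2),\qquad\sum_Q\alpha_1(Q)\alpha_2(Q)\le16.
\end{gather*}
Call a cell $Q\subset S_k$ \emph{good} if, for $h=0,3$ and $j=1,2$,
\begin{equation}\label{eq:good}
\begin{gathered}
\alpha_h(Q)\le\alpha_h(S_k)\le2\lambda/M,\qquad e(Q)\le\lambda\mu(Q),\\
\alpha_j(Q)\le\lambda M\mu(Q),\qquad\alpha_1(Q)\alpha_2(Q)\le\lambda\mu(Q).
\end{gathered}
\end{equation}
By Markov's inequality, the good cells have total measure at least $1/2-30/\lambda>1/4$.

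Let $Q$ be good and write $\mu=\mu(Q)$. Use \eqref{eq:frost2} with $\Lambda=1$, and bound $\alpha_1\alpha_2$ in each of the two ways allowed by \eqref{eq:good}. This gives
\[
\mu^{4+\e}\lesssim M^2\mu^5\qquad\text{and}\qquad\mu^{4+\e}\lesssim M^{-2}\mu^3.
\]
The first inequality gives $\mu\gtrsim M^{-2-3\e}\gtrsim M^{-2}$, and hence $\mu^\e\gtrsim1$. The second then gives $\mu\lesssim M^{-2}$. So there are $\gtrsim M^2$ good cells. For each of them, \eqref{eq:good} now gives $e(Q)\lesssim M^{-2}$ and $\alpha_i(Q)\lesssim M^{-1}$ for all $i$. On the other hand $e\,\alpha_0\alpha_3\alpha_1^2\alpha_2^2\ge\mu^{4+\e}\gtrsim M^{-8}$. Therefore
\[
e(Q)\asymp M^{-2},\qquad\alpha_i(Q)\asymp M^{-1},\qquad\rho'(Q)\gtrsim F',\qquad K(Q)\asymp K(T).
\]
By Lemma \ref{lem:core3}, each good cell has an $\{h,1,2\}$-core whose density is an absolute constant. Keep only the good cells with the more common value of $h$.

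Regard $\bigcup_kS_k$ as a system whose $h$-curves are the non-empty traces $\gamma\cap S_k$ on the individual sets $S_k$. There are at most $2N_h(T)$ such traces. Add isolated vertices to them to obtain a set $V_h$ of size $2N_h(T)$. Let $V_1$ and $V_2$ be the sets of $1$-curves and $2$-curves of $T$. The cores give $\gtrsim M^2$ edge-disjoint complete tripartite graphs $H_Q$, all of whose parts have density $\gtrsim M^{-1}$. By Lemma \ref{lem:removal}, their union contains at least $\beta|V_h||V_1||V_2|$ triangles, where $\beta>0$ is absolute.

Now fix an edge $\gamma_1\gamma_2$ of $H_Q$, where $Q\subset S_k$. All the edges at a vertex of $V_h$ come from cells in a single set $S_{k'}$. By Lemma \ref{lem:forbidden}(i), such a vertex can form a triangle with $\gamma_1\gamma_2$ only if $k'=k$. By \eqref{eq:good}, the edge therefore lies in at most $2\lambda N_h(T)/M=\lambda|V_h|/M$ triangles. Hence $\beta\le\lambda/M$, which is false once $M$ is a large enough absolute constant.
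\end{proof}

\subsection{Bounding the extremal ratio}

\begin{prop}\label{prop:bounded}
There are absolute constants $\e\in(0,\e_0]$ and $C_0$ such that $F\le C_0$ for all $n$.
\end{prop}

Throughout this subsection $\e\le\e_0$. We first show that, in an almost extremal system, no two families can be confined to the same thin slabs.

\begin{lemma}\label{lem:two}
For all $\Lambda\ge1$ and $\eta>0$ there is $\tau>0$ with the following property. Suppose that $\rho(T)\ge F/\Lambda$. Let the sets $S_k\subset T$ be pairwise separated in one fixed coordinate, with $\mu(S_k)\le\tau$. If $\sum_k\alpha_i(S_k)\le4$ for two different values of $i$, then $\sum_k\mu(S_k)\le\eta$.
\end{lemma}

\begin{proof}
The symmetries of the cube preserve $\rho$, so there are two cases.

Suppose first that the fixed coordinate is not the axis of the two families. We may assume that the families are $1$ and $2$, and that the coordinate is $x$ or $y$. By Proposition \ref{prop:parallel}, we have $\rho'(T)\ge\rho(T)\ge F'/(K_0\Lambda)$. The claim follows from \eqref{eq:e1} and Lemma \ref{lem:five}.

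Otherwise, we may assume that the families are $0$ and $3$, and that the coordinate is $z$. Put $L=8/\eta$, and discard the sets with $\alpha_3(S_k)>L\mu(S_k)$. They have total measure at most $\eta/2$. Let $S$ be the union of the other sets, which we may assume to be non-empty. Make $S$ into a system $S^*$ as follows. Its $0$-curves and $3$-curves are the traces on the individual sets $S_k$, and its $1$-curves and $2$-curves are the traces on $S$. Then $N_h(S^*)\le4N_h(T)$ for $h=0,3$, and
\[
E(S^*)\le\sum_kN_0(S_k)N_3(S_k)\le4L\tau N_0(T)N_3(T),
\]
where the sum is over the sets that were kept. Consequently
\[
\frac{\mu(S)^5\rho(T)}{64L\tau}\le\rho'(S^*)\le F'\le K_0\Lambda\rho(T).
\]
So $\mu(S)\le\eta/2$ if $\tau$ is small enough.
\end{proof}

\begin{lemma}\label{lem:core4}
For every $\Lambda\ge1$ there are $R$ and $\delta>0$ such that every system $T$ with $\rho(T)\ge F/\Lambda$ and $|T|\ge R$ has a $\{0,1,2,3\}$-core of density $\delta$.
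\end{lemma}

\begin{proof}
Take $\tau$ from Lemma \ref{lem:two} with $\eta=1/36$, and work at a resolution $R\ge2/\tau$. Fix a coordinate $\xi$ and two families. Split the points at which both families are $\xi$-short according to their $\xi$-slab. By Lemma \ref{lem:two}, these points have measure at most $1/36$. There are $18$ choices of a coordinate and two families. So at least half of the points have at most one short family in each coordinate, and Lemma \ref{lem:core} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
We choose the constants in the following order.
\begin{itemize}
\item $R$ and $\delta$ are given by Lemma \ref{lem:core4} with $\Lambda=4\lambda^4$.
\item $\beta$ is given by Lemma \ref{lem:removal} with $r=4$ and $\eta=\delta^4/(4\lambda)$.
\item $M$ is an integer greater than $2\lambda/\beta$.
\item $\tau$ is given by Lemma \ref{lem:two} with $\Lambda=(2M)^5$ and $\eta=1/60$.
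\item $\e\in(0,\e_0]$ is so small that $(\tau/(2M))^\e\ge1/4$.
\item $C_0=4\lambda^4\max\{R,M\}^5$.
\end{itemize}
Let $T$ be a system with $\rho(T)=F$, and suppose that $F>C_0$. Every system $S$ satisfies $\rho(S)\le|S|^5$, so $|T|\ge M$. Let $Z_1,\dots,Z_M$ be the $z$-slabs at resolution $M$. Cut them into cells by Lemma \ref{lem:cells} with $J=\{0,1,2,3\}$. We write $\Pi(Q)=\alpha_0(Q)\alpha_1(Q)\alpha_2(Q)\alpha_3(Q)$.

\textbf{Step 1: the cells are efficient.} In a given cell, at least two families are ending and at most one is not spanning. A family that is not spanning is ending, because a curve that meets the cell and does not end in it spans it. We can therefore choose two ending families so that the other two are spanning.

There are two ways to match the two spanning families with the two ending ones. In each matching the two pairs have the same axis, and the two matchings have different axes. So one matching, say $\{i,j\},\{k,l\}$, has axis $x$ or $z$. We have $\Pi(Q)^{1/2}\le\frac12(\alpha_i\alpha_j+\alpha_k\alpha_l)$. There are eight ordered pairs with axis $x$ or $z$, so Lemma \ref{lem:cells}(iii) gives
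\begin{equation}\label{eq:efficient}
\sum_Q\Pi(Q)^{1/2}\le32.
\end{equation}

\textbf{Step 2: most cells are almost extremal.} Each slab satisfies $\rho(Z_k)\ge(2M)^{-5}F$. Call a cell $Q\subset Z_k$ \emph{small} if $|Q|\le\tau|Z_k|$. Fix two families, and consider the small cells of $Z_k$ in which both are ending. By Lemma \ref{lem:cells}(ii) and Lemma \ref{lem:two}, applied to the system $Z_k$, these cells contain at most $|Z_k|/60$ points. There are six pairs of families, so the small cells have total measure at most $1/10$.

Discard the small cells, and also the cells with $\Pi(Q)^{1/2}>\lambda\mu(Q)$. By \eqref{eq:efficient}, the latter have total measure at most $32/\lambda$. Each remaining cell has $\mu(Q)\ge\tau/(2M)$, and hence $\mu(Q)^\e\ge1/4$. It follows from this and \eqref{eq:frost} that
\begin{equation}\label{eq:near}
\rho(Q)=F\,\frac{\mu(Q)^{4+\e}}{\Pi(Q)^2}\ge\frac F{4\lambda^4}\qquad\text{and}\qquad\Pi(Q)\ge\frac{\mu(Q)^2}2.
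\end{equation}
In particular $|Q|\ge R$. By Lemma \ref{lem:core4}, the cell $Q$ has a $\{0,1,2,3\}$-core of density $\delta$.

\textbf{Step 3: counting cliques.} Let $V_i$ be the set of $i$-curves of $T$. The cores give edge-disjoint complete $4$-partite graphs $H_Q$, whose parts have densities $u_i^Q\ge\delta\alpha_i(Q)$ in the sets $V_i$. Edge-disjointness gives $\sum_Qu_i^Qu_j^Q\le1$ for all $i\ne j$. Discard a further set of cells, of total measure at most $6/\lambda$, so that
\begin{equation}\label{eq:upper}
u_i^Qu_j^Q\le\lambda\mu(Q)\le2\lambda/M\qquad(i\ne j)
\end{equation}
for all remaining cells. These cells have total measure at least $1/2$.

By \eqref{eq:near}, we have $u_0^Qu_1^Qu_2^Qu_3^Q\ge\delta^4\mu(Q)^2/2$. Applying \eqref{eq:upper} to the complementary pair, we get $u_i^Qu_j^Q\ge\delta^4\mu(Q)/(2\lambda)$ for all $i\ne j$. Hence
\[
\sum_Q\min_{i\ne j}u_i^Qu_j^Q\ge\frac{\delta^4}{4\lambda}.
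\]
By Lemma \ref{lem:removal}, the union of the graphs $H_Q$ contains at least $\beta\prod_i|V_i|$ copies of $K_4$. By Lemma \ref{lem:forbidden}(ii), each copy lies in a single $H_Q$. Therefore
\[
\beta\le\sum_Qu_0^Qu_1^Qu_2^Qu_3^Q\le\frac{2\lambda}M\sum_Qu_2^Qu_3^Q\le\frac{2\lambda}M,
\]
contrary to the choice of $M$.
\end{proof}

\subsection{Proof of parts (a), (b) and (c)}\label{sec:conclusion}

Let $\e$ and $C_0$ be as in Proposition \ref{prop:bounded}, and put $c=\e/8$.

Let $T\subset\R^3$ have $n$ points. A small perturbation preserves all the relations $p\prec_iq$, so it cannot increase any $w_i$. We may therefore assume that no two points share a coordinate. By Dilworth's theorem, $T$ can be partitioned into $w_i(T)$ chains for the order $\prec_i$. Proposition \ref{prop:bounded} then gives
\begin{equation}\label{eq:withconstant}
n^{4+\e}\le C_0\,(w_0w_1w_2w_3)^2.
\end{equation}

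To remove the constant, define $T^{(1)}=T$, and obtain $T^{(k+1)}$ by replacing each point of $T$ with a sufficiently small homothetic copy of $T^{(k)}$. A $\prec_i$-antichain in $T^{(k+1)}$ meets at most $w_i(T)$ of the copies, and it meets each of them in an antichain. So $T^{(k)}$ has $n^k$ points and $w_i(T^{(k)})\le w_i(T)^k$. Apply \eqref{eq:withconstant} to $T^{(k)}$, take $k$th roots and let $k\to\infty$. This proves (a).

For (b), apply (a) to the points $(k,a_k)\in\R^3$. Some order $\prec_i$ has an antichain of size at least $n^{1/2+c}$. Exactly one of the vectors $\pm v_i$ has positive first coordinate. Its other two coordinates determine a quadrant, and the subsequence given by the antichain avoids that quadrant.

For (c), repeatedly remove a largest antichain in any of the four orders. By (a), after $O(n^{1/2-c})$ steps at most $n/2$ points remain. Summing a geometric series, we cover the whole set by $O(n^{1/2-c})$ antichains.

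It remains to see that each antichain lies on a Lipschitz graph. Let $u$ be the difference of two points in a $\prec_0$-antichain. Then $u$ has a non-positive coordinate and a non-negative coordinate, so $|\langle u,v_0\rangle|\le\sqrt2\,|u|$. Since $|v_0|=\sqrt3$, the component of $u$ along $v_0$ has length at most $\sqrt2$ times that of its component in $v_0^\perp$. The antichain is thus the graph of a $\sqrt2$-Lipschitz function on a subset of $v_0^\perp$. Such a function extends to the whole plane with the same Lipschitz constant. The other three orders are symmetric. \qed

\section{Open questions}

The substitution used in Section \ref{sec:conclusion} shows that $m(nn',2)\le m(n,2)\,m(n',2)$. Hence the limit
\[
\kappa=\lim_{n\to\infty}\frac{\log m(n,2)}{\log n}
\]
exists. Theorem \ref{thm:main} and the construction in \cite{ST} give $1/2<\kappa\le5/8$.

\begin{question}
What is the value of $\kappa$?
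\end{question}

The removal lemma enters our proof twice, through Lemma \ref{lem:removal}, and it is responsible for the tiny size of $c$. The graphs to which we apply it come from monotone curves, and we have used little of that structure.

\begin{question}
Can Theorem \ref{thm:main} be proved without the removal lemma, with a moderate explicit value of $c$?
\end{question}

\end{document}
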